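\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Shear flows and gas rings in a physical vacuum]{A necessary and sufficient stability condition for compressible shear flows in a physical vacuum and the instability of differentially rotating gas rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady flows of a polytropic gas which is bounded by a physical vacuum. In three or more dimensions we determine all spectrally stable parallel shear flows. A smooth flow is stable if and only if the size of its specific vorticity does not decrease with depth and its speed relative to the free surface never exceeds the speed of sound. No monotonicity, analyticity or nondegeneracy of the profile is assumed, and every adiabatic exponent is allowed. In two dimensions the same criterion holds for monotone flows and for subsonic flows. We also prove that a planar gas ring of any width, whose angular velocity decreases outward and satisfies Rayleigh's centrifugal stability condition, has growing modes for every large azimuthal number. In both settings a growing mode implies nonlinear instability.
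\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns an isentropic gas which borders a vacuum and is held in place by a smooth external potential $\Phi$. In the moving region $\mathcal D_t\subset\mathbb R^d$ which it occupies, its density and velocity obey
\begin{equation}\label{raw}
\begin{cases}
\rho_t+\nabla\cdot(\rho v)=0,\\
\rho(v_t+(v\cdot\nabla)v)+\nabla p=\rho\nabla\Phi,
\end{cases}
\qquad p=\frac{\kappa}{\kappa+1}\rho^{\kappa+1}.
\end{equation}
The exponent $\kappa>0$ is arbitrary. For $\kappa=1$ and $d=2$ these are the shallow water equations, and the vacuum boundary is the shoreline.

A basic problem of hydrodynamic stability is to decide which shear flows have exponentially growing perturbations. The theorems of Rayleigh \cite{Ra} and Fj{\o}rtoft \cite{Fj}, and their compressible counterpart due to Ripa \cite{Ri}, give conditions which exclude growth. They say nothing when these conditions fail. For compressible flows we are not aware of an explicit necessary and sufficient condition which covers general profiles. We show that there is one when the gas has a vacuum boundary.

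The reason is that the sound speed vanishes at the vacuum. A wave whose phase speed differs from the surface velocity is therefore supersonic near the surface, and the region under the surface acts as a waveguide. Its modes can be tuned to any phase speed, so they can test the flow at any depth.

\subsection{The steady flows and their growing modes}
As in Ifrim--Tataru \cite{IT}, we use the variable $r=\rho^\kappa$. With $D_t=\partial_t+v\cdot\nabla$, the equations become
\begin{equation}\label{Euler}
D_tr+\kappa r\,\nabla\cdot v=0,\qquad D_tv+\nabla r=\nabla\Phi .
\end{equation}
The sound speed is $\sqrt{\kappa r}$. The boundary is a physical vacuum when $r$ vanishes simply on it. We consider two families of steady solutions $(r_0,v_0)$, and we write $\rho_0=r_0^{1/\kappa}$.

\emph{Shear flows.} Let $x=(x',y)$, where $x'\in\mathbb R^{d-1}$ and $y$ is the depth. The gas fills $0<y<H$ and rests on a rigid wall at $y=H$. We assume that $\Phi=\Phi(y)$, that $\Phi(0)=0<\Phi'(0)$, and that $\Phi>0$ on $(0,H]$. Uniform gravity is the case $\Phi=y$. For every $U\in C^\infty([0,H])$,
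\[
r_0=\Phi(y),\qquad v_0=(U(y),0,\dots,0)
\]
is a solution. By Galilean invariance we take $U(0)=0$. We write $a=\sqrt{\kappa r_0}$.

\emph{Rings.} Let $d=2$, and let $(R,\varphi)$ be polar coordinates. The gas fills an annulus $0<R_1<R<R_2$, and
\[
r_0=r_0(R),\qquad v_0=R\,\Omega(R)e_\varphi,\qquad r_0'=\Phi'+R\Omega^2 .
\]
Here $\Phi=\Phi(R)$, and $\Omega$ and $r_0$ are smooth on $[R_1,R_2]$. The function $r_0$ is positive inside and vanishes simply at both ends.

In both cases the linearized equations are
\begin{equation}\label{lin}
\begin{cases}
(\partial_t+v_0\cdot\nabla)s+w\cdot\nabla r_0+\kappa r_0\nabla\cdot w=0,\\
(\partial_t+v_0\cdot\nabla)w+(w\cdot\nabla)v_0+\nabla s=0,
\end{cases}
\end{equation}
with $w_d=0$ on the wall, if there is one.

\begin{definition}
A \emph{growing mode} of a shear flow is a nonzero solution $e^{\lambda t+i\xi\cdot x'}(s,w)(y)$ of \eqref{lin}, smooth up to the boundary, with $\xi\in\mathbb R^{d-1}$ and $\Re\lambda>0$. For a ring we use the factor $e^{\lambda t+ik\varphi}$, $k\in\mathbb Z$, and the polar components of $w$. A flow with no growing mode is \emph{spectrally stable}.
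\end{definition}

\subsection{Main results}
Our first result classifies the stable shear flows.

\begin{theorem}\label{T3}
Let $d\ge3$. A shear flow is spectrally stable if and only if both of the following conditions hold:
\begin{enumerate}
\item[(A)] $|U'|/\rho_0$ is nondecreasing on $(0,H]$;
\item[(B)] $|U|\le a$ on $[0,H]$.
\end{enumerate}
If one of them fails, there are growing modes with arbitrarily large $|\xi|$.
\end{theorem}

We deduce it from a two dimensional statement.

\begin{theorem}\label{T2}
Let $d=2$. Conditions \textup{(A)} and \textup{(B)} imply spectral stability. Conversely, suppose that $U$ is monotone, or that it is subsonic in the sense that
\begin{equation}\label{sub}
|U(y)-U(z)|<a(z)\qquad\text{for }0\le y<z\le H .
\end{equation}
If \textup{(A)} or \textup{(B)} fails, there are growing modes with arbitrarily large $|\xi|$.
\end{theorem}

\begin{remark}
Since $\rho_0(0)=0$, condition (A) forces $U'(0)=0$. Thus for $d\ge3$ every flow with nonzero shear at the surface is unstable, however slow it is. The Couette flow $U=\epsilon y$ is unstable for all $\epsilon\ne0$ and all $d\ge2$. Under uniform gravity, $U=\epsilon y^n$ with $n\ge1$ an integer and $\epsilon\neq0$ is stable exactly when $n\ge1+1/\kappa$ and $\epsilon^2H^{2n-1}\le\kappa$. We do not know whether the criterion is necessary for $d=2$ when $U$ is neither monotone nor subsonic.
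\end{remark}

The same analysis applies to rotating flows.

\begin{theorem}\label{Tring}
Consider a ring with $\Omega'<0$ on $[R_1,R_2]$ and $(R^2\Omega)'>0$ at $R=R_2$. There is a constant $C$ such that for every integer $k\ge C$ the ring has growing modes of azimuthal number $k$, with at least $k/C$ distinct values of $\lambda$.
\end{theorem}

The second hypothesis is Rayleigh's condition for centrifugal stability, and it is needed only at the outer edge. The theorem covers all rings with $\Omega=R^{-\alpha}$, $3/2<\alpha<2$, around a point mass. For these the ratio $R_2/R_1$ takes every value in $(1,\infty)$.

For the nonlinear statement, let $n$ be the vertical or the radial unit vector, so that $v\cdot n=0$ for all shear flows and all rings. A classical solution is one which is $C^1$ up to a $C^1$ free boundary that moves with the gas. We specify initial data by smooth functions $(r,v)$ on a neighborhood of the steady gas region, with the gas filling $\{r>0\}$.

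\begin{theorem}\label{Tnl}
Suppose that a shear flow or a ring has a growing mode. Then there are horizontal periods \textup{(}in the shear case\textup{)}, a neighborhood $\mathcal O$ of the closed gas region, and constants $\sigma>0$ and $N\ge3$ with the following property. For every small $\varepsilon>0$ there are smooth data, within $O(\varepsilon)$ of the steady flow in every $C^j$ norm, and a time $T_\varepsilon=O(|\log\varepsilon|)$, such that every classical solution on $[0,T_\varepsilon]$ with these data either leaves $\mathcal O$ or satisfies
\[
\int\rho\,|v\cdot n|^2\,dx\ge\sigma\qquad\text{at }t=T_\varepsilon .
\]
This remains true if the data are changed by at most $\varepsilon^N$ in the uniform norm.
\end{theorem}

We make no claim about the lifespan of these solutions. They either break down or move a fixed distance away from the steady flow.

\subsection{Further historical comments}
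The physical vacuum problem is locally well-posed by the work of Coutand--Shkoller \cite{CS}, Jang--Masmoudi \cite{JM} and Ifrim--Tataru \cite{IT}. For rotating stars, Lin and Wang \cite{LW} found a sharp stability criterion for axisymmetric perturbations.

For incompressible flows between rigid walls, Lin \cite{Lin} proved instability criteria for several classes of profiles. Balmforth--Morrison \cite{BM} and Hirota--Morrison--Hattori \cite{HMH} gave necessary and sufficient conditions, of Nyquist and of variational type, for monotone analytic profiles. Incompressible flows with a free surface were studied by Hur--Lin \cite{HL} and Liu--Zeng \cite{LZ}. The last paper is the rigorous work closest to Theorems \ref{T3} and \ref{T2}. It treats two dimensional water waves with $U'\ne0$ everywhere. It proves stability under the constant density form of (A), and instability when that condition fails near a boundary or at a nondegenerate inflection point.

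The compressible theory goes back to Lees--Lin \cite{LL} and Blumen \cite{Bl}. Recently, Wang--Wang--Wu--Zhang \cite{WWWZ} proved long wave instability of monotone shear layers, and Li--Zhang--Zhao \cite{LZZ} studied linear stability and damping of monotone flows. Neither paper has a vacuum. Conditions (A) and (B) are Ripa's conditions \cite{Ri} in the frame of the surface, and their sufficiency follows from his argument. Our contribution is their necessity.

The two instability mechanisms which we use are known in the physical literature. The first is the amplification of a trapped wave by a critical layer. It was found by Miles \cite{Mi} for wind over water, and proved in that setting by B\"uhler--Shatah--Walsh--Zeng \cite{BSWZ}. For shallow water see Balmforth \cite{Ba} and Riedinger--Gilbert \cite{RG}. The second is the collision of two waves whose energies have opposite signs, as in Papaloizou--Pringle \cite{PP1} and Hayashi--Young \cite{HY}. For accretion discs, the role of the gradient of specific vorticity at corotation was studied by asymptotic and numerical methods by Papaloizou--Pringle \cite{PP3}, Narayan--Goldreich--Goodman \cite{NGG} and Tsang--Lai \cite{TL}. Theorem \ref{Tring} proves that an instability of this kind is always present in rings with vacuum edges that satisfy its two hypotheses.

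\subsection{An outline of the paper}

\subsubsection{Preliminaries} We reduce both geometries to one system of ordinary differential equations, and we prove that (A) and (B) imply stability.

\subsubsection{Transmission through a subsonic barrier} We follow solutions across a subsonic region which may contain several critical layers, and compute the flux which these produce.

\subsubsection{The modes of the acoustic cavities} We study the regions above and below the barrier through their Weyl functions. We rely on monotonicity, so the turning points may be arbitrarily degenerate.

\subsubsection{The proof of the spectral results} A degree argument turns a cavity mode into a growing mode. It needs only the sign of the flux. When the flux vanishes we use a collision of modes instead.

\subsubsection{The proof of the nonlinear instability} We combine Grenier's high order approximate solutions \cite{Gr} with a relative energy estimate in the manner of Dafermos \cite{Da}.

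\section{Preliminaries}
In this section we set up the eigenvalue problem. Until the end of Section \ref{Sproof} we write $\rho$ for $\rho_0$. For a shear flow we put $f=0$. For a ring we put
\[
y=\log(R_2/R)\in[0,H],\qquad U=\Omega-\Omega(R_2),\qquad a=\sqrt{\kappa r_0}/R,\qquad f=2\Omega .
\]
From now on primes denote derivatives in $y$. In both cases $U$, $f$ and $a^2$ are smooth on $[0,H]$, and $\rho$ equals $a^{2/\kappa}$ times a smooth positive function. The function $a^2$ has a simple zero at each vacuum endpoint and is positive elsewhere. The specific vorticity is, up to sign,
\[
q=\frac{U'-f}{\rho}.
\]

\subsection{The reduced system}
Consider a shear flow, and let $\xi=ke$ with $k>0$ and $|e|=1$. We set $\lambda=-ikc$, $\psi=\rho w_d/(ik)$ and $u=e\cdot w$. The other horizontal components of $w$ are determined algebraically by $w_d$. As in Squire's transformation \cite{Sq}, the profile enters the equations for $(s,\psi,u)$ only through $e_1U$, where $e_1$ is the first component of $e$. We denote $e_1U$ again by $U$.

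For a ring and $k>0$ we set $\lambda=-ik(c+\Omega(R_2))$, $\psi=-R\rho w_R/(ik)$ and $u=Rw_\varphi$.

In both cases $\Re\lambda>0$ means $\Im c>0$. With $W=U-c$, the system \eqref{lin} becomes
\begin{equation}\label{red}
\psi'=-\rho u-\frac{\rho W}{a^2}s,\qquad s'=\frac{k^2W}{\rho}\psi-fu,\qquad s+Wu+q\psi=0 .
\end{equation}
Differentiating the last relation gives
\begin{equation}\label{ueq}
u'=-\frac{k^2}{\rho}\psi-\frac{q'}{W}\psi+\frac{\rho q}{a^2}s .
\end{equation}
We shall use two closed forms of these equations. With $\nu^2=1-W^2/a^2$, the first is
\begin{equation}\label{psiu}
\psi'=\frac{\rho qW}{a^2}\psi-\rho\nu^2u,\qquad
u'=-\Big(\frac{k^2}{\rho}+\frac{\rho q^2}{a^2}+\frac{q'}{W}\Big)\psi-\frac{\rho qW}{a^2}u .
\end{equation}
The second is for $Z=(s,\eta)$, where $\psi=W\eta$ and $u=-s/W-q\eta$. It reads
\begin{equation}\label{seta}
s'=bs+P\eta,\qquad \eta'=-Qs-b\eta,
\end{equation}
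where
\[
P=\frac{k^2W^2}{\rho}+fq,\qquad Q=\rho\Big(\frac1{a^2}-\frac1{W^2}\Big),\qquad b=\frac fW .
\]
The map $(s,\eta)\mapsto(\psi,u)$ has determinant one.

We call a solution \emph{admissible} at a wall if $\eta=0$ there. We call it admissible at a vacuum endpoint if $s$ and $\eta/\rho$ are smooth there. Growing modes correspond to nonzero solutions with $\Im c>0$ which are admissible at both ends. We then call $c$ an \emph{unstable eigenvalue}.

\subsection{Solutions at a vacuum endpoint}
We state the next lemma at $y=0$. It holds in the same way at $y=H$ when this is a vacuum endpoint.

\begin{lemma}\label{Lvolt}
Let $\alpha_1,\dots,\alpha_4,F_1,F_2$ be smooth on $[0,\ell]$, where $\ell<H$. For each value of $s(0)$, the system
\begin{equation}\label{volt}
s'=\alpha_1s+\alpha_2z+F_1,\qquad(\rho z)'=\alpha_3\rho z+\rho a^{-2}(\alpha_4s+F_2)
\end{equation}
has a unique smooth solution. It is holomorphic in any parameter in which the coefficients are holomorphic. If $F_2=0$, then $|z(y)|\le C\sup_{[0,y]}|s|$, with $C$ independent of $\alpha_1$ and $\alpha_2$.
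\end{lemma}

\begin{proof}
For bounded $z$ the second equation is equivalent to
\[
z(y)=\int_0^1\tau^{\frac1\kappa-1}K(y,\tau)\,(\alpha_4s+F_2)(\tau y)\,d\tau ,
\]
where $K$ is a smooth function determined by $\rho$, $a$ and $\alpha_3$. This gives the bound on $z$, and shows that $z\in C^j$ whenever $s\in C^j$. The first equation is now a Volterra equation for $s$. We solve it by Picard iteration, and smoothness follows by induction on $j$.
\end{proof}

With $z=\eta/\rho$, the system \eqref{seta} has the form \eqref{volt} as long as $W\ne0$. We denote by $Z_-$ the solution which is admissible at $y=0$ and equals $(1,0)$ there. We define $Z_+$ in the same way at $y=H$.

\subsection{An energy identity and the stable case}
From \eqref{red} and \eqref{ueq} we obtain
\begin{equation}\label{energy}
-(\bar\psi u)'=\mathcal A+\overline W\mathcal P,
\end{equation}
with the real densities
\[
\mathcal A=\rho|u|^2+\frac{k^2}{\rho}|\psi|^2+\frac{\rho}{a^2}|s|^2,\qquad
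\mathcal P=\frac{2\rho}{a^2}\Re(s\bar u)+\frac{q'|\psi|^2}{|W|^2}.
\]

\begin{proposition}\label{Pstable}
A shear flow which satisfies \textup{(A)} and \textup{(B)} is spectrally stable in every dimension $d\ge2$.
\end{proposition}

\begin{proof}
For $\xi=0$, a growing mode would satisfy $(\rho s')'=\lambda^2\rho a^{-2}s$ and $s'(H)=0$. Pairing with $\bar s$ gives $s=0$, and then $w=0$.

Let $\xi\ne0$. Both conditions pass from $U$ to $e_1U$. Since $|q|$ is nondecreasing, $q$ does not change sign, and hence $Uq'\ge0$. For an admissible solution, $\psi=O(y^{1/\kappa})$ and both densities are $O(y^{1/\kappa-1})$. We may therefore integrate \eqref{energy}, and there are no boundary terms. If $\Im c>0$, the imaginary part gives $\int\mathcal P=0$. The real part then gives $\int(\mathcal A+U\mathcal P)=0$.

By (B) and $Uq'\ge0$, this integrand is at least $k^2|\psi|^2/\rho$. So $\eta=0$, and \eqref{seta} gives $Qs=0$. Thus $Z$ vanishes near $y=0$, and hence everywhere.
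\end{proof}

\section{Transmission through a subsonic barrier}
In this section we study solutions across critical layers, which are the points where $U$ equals a real phase speed. We fix $c_0\in\mathbb R$ and put
\[
J=[c_0-\delta,c_0+\delta],\qquad \mathcal Q=\{c:\Re c\in J,\ 0\le\Im c\le\delta\}.
\]
Throughout, $\delta$ is first chosen small and $k$ is then taken large. Implicit constants do not depend on $c$ or $k$.

\begin{definition}
An interval $[\alpha,\beta]$ is a \emph{barrier} if $|U-c_0|<a$ on it, and if all zeros of $U-c_0$ in it are simple and interior.
\end{definition}

Let $W_0$ and $\nu_0>0$ be the values of $W$ and $\nu$ at $c=c_0$. At an endpoint of a barrier, we associate to a nonzero solution the ratio
\begin{equation}\label{mdef}
m=-\frac{kW_0^2}{\rho\nu_0}\,\frac\eta s\in\mathbb C\cup\{\infty\}.
\end{equation}
When $m$ is finite, $\Im m$ has the sign of $\Im(s\bar\eta)$. We also introduce the discs
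\[
D_\pm=\{m:|m\mp1|<1/2\}.
\]

\begin{lemma}\label{Lbar}
Let $[\alpha,\beta]$ be a barrier, and let $0<\ell<\beta-\alpha$. There is $\gamma>0$ such that the following statements hold.
\begin{enumerate}
\item[a)] The linear maps which take $Z$ at one endpoint to $Z$ at the other, and to $\psi\in C([\alpha,\beta])$, extend continuously from $\Im c>0$ to $\mathcal Q$. For $c\in J$,
\begin{equation}\label{flux}
\Im(s\bar\eta)\Big|_\alpha^\beta=\pi\sum_{U(y_j)=c}\frac{q'(y_j)}{|U'(y_j)|}\,|\psi(y_j)|^2 .
\end{equation}
\item[b)] Let $c\in\mathcal Q$. If $m(\beta)\notin D_-$, then $m(\alpha)\in D_+$. Moreover, for $\alpha\le y\le\beta-\ell$ and $y\le z\le\beta$,
\begin{equation}\label{growth}
|\psi(z)|\lesssim e^{-\gamma k(z-y)}|\psi(y)|,\qquad |Z(\beta)|\lesssim ke^{-\gamma k\ell}|\psi(y)| .
\end{equation}
\item[c)] Let $c\in\mathcal Q$. If $m(\alpha)\notin D_+$, then $m(\beta)\in D_-$, and \eqref{growth} holds with the direction of $y$ reversed.
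\end{enumerate}
\end{lemma}

\begin{proof}
We first remove the singular term from \eqref{psiu}. Choose $\phi\in C_c^\infty((\alpha,\beta))$ equal to $q'/U'$ near the zeros of $U-c_0$. Let $\chi=\phi\log W$, with $-\pi\le\arg W\le0$. Then
\[
\frac{q'}W-\chi'=\frac{q'-\phi U'}{W}-\phi'\log W,
\]
and the first term on the right is bounded for $c\in\mathcal Q$. For $\tilde u=u+\chi\psi$ and $b_1=\rho qW/a^2$ we find
\begin{align*}
\psi'&=(b_1+\rho\nu^2\chi)\psi-\rho\nu^2\tilde u,\\
\tilde u'&=-\Big(\frac{k^2}\rho+\frac{\rho q^2}{a^2}+\frac{q'}W-\chi'-2b_1\chi-\rho\nu^2\chi^2\Big)\psi-(b_1+\rho\nu^2\chi)\tilde u .
\end{align*}
On the barrier we may choose the root $\nu$ with $\Re\nu\ge\gamma>0$. The functions $A_\pm=\psi\pm k^{-1}\rho\nu\tilde u$ satisfy
\begin{equation}\label{Aeq}
A_\pm'=\mp k\nu A_\pm+(EA)_\pm .
\end{equation}
The entries of the matrix $E$ are polynomials of degree at most two in $\log W$. Their coefficients are continuous in $(y,c)$, and bounded uniformly in $k\ge1$. Since the zeros of $U-c_0$ are simple, $c\mapsto E$ is continuous from $\mathcal Q$ to $L^2(\alpha,\beta)$, with a bound independent of $k$. As $\chi=0$ at the endpoints, this proves the first claim in a).

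To prove \eqref{flux}, we integrate the imaginary part of \eqref{energy} and let $\Im c\downarrow0$. The functions $s$ and $u$ stay bounded in $L^2$, so the first term of $\mathcal P$ does not contribute. The second term produces a Poisson kernel, and $\psi$ converges uniformly. Finally, for real $c$ we have $\Im(\bar\psi u)=-\Im(s\bar\eta)$ at the endpoints.

For b), let $\zeta=A_-/A_+$. At the endpoints,
\[
\frac1m=\frac{\nu_0W^2}{\nu W_0^2}\,\frac{1-\zeta}{1+\zeta}+O(k^{-1}),
\]
and the first factor is $1+O(\delta)$. So $|\zeta|\le1/10$ implies $m\in D_+$, while $|\zeta|\ge10$ implies $m\in D_-$. The hypothesis therefore gives $|\zeta(\beta)|<10$.

By \eqref{Aeq}, $\zeta'=2k\nu\zeta+O(|E|(1+|\zeta|^2))$. As long as $|\zeta|\le11$ on $[y,\beta]$, Duhamel's formula and the Cauchy--Schwarz inequality give
\[
|\zeta(y)|\le10e^{-2\gamma k(\beta-y)}+Ck^{-1/2}.
\]
By continuity this holds on the whole barrier. In particular $|\zeta(y)|\le1/10$ for $y\le\beta-\ell$. For these $y$ we have $|\psi(y)|\simeq|A_+(y)|$, and also $m(\alpha)\in D_+$. The bounds \eqref{growth} now follow by integrating $(\log|A_+|)'\le-\gamma k+C|E|$. Part c) is proved in the same way, using $A_+/A_-$.
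\end{proof}

\section{The modes of the acoustic cavities}\label{Scav}
In this section we analyze the regions on the two sides of a barrier. We make the following assumption.

\begin{enumerate}
\item[(G)] The interval $[y_-,y_+]$ is a barrier, and $U<c_0$ on $\mathcal C_-=[0,y_-]$. Either $y_+=H$, or $y_+<H$ and $U>c_0$ on $\mathcal C_+=[y_+,H]$.
\end{enumerate}

We call $\mathcal C_\pm$ the cavities. If $y_+=H$, then $H$ is a wall, and all statements about $\mathcal C_+$ are to be omitted. A cavity is \emph{active} if $|U-c_0|>a$ at one of its points. Since $a(0)=0$, the cavity $\mathcal C_-$ is always active.

On $\mathcal C_\pm$ the solution $Z_\pm$ is holomorphic in $c$ for $\Re c\in J$ and $|\Im c|\le\delta$, and it is real for real $c$. Let $m_\pm(c,k)$ be its ratio \eqref{mdef} at $y_\pm$. We put
\[
|Z|_k^2=\frac{k^2}\rho|\eta|^2+\rho|s|^2\ \ge\ 2k|s\eta|,\qquad
N_\pm(c,k)=\frac1{|Z_\pm(y_\pm)|^2}\int_{\mathcal C_\pm}|Z_\pm|_k^2\,dy .
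\]
For real $c$ we define the Pr\"ufer angle by $Z_\pm=|Z_\pm|(\cos\theta,-\sin\theta)$, with $\theta=0$ at the outer end of the cavity. Let $\theta_\pm(c,k)$ be its value at $y_\pm$. Then $m_\pm$ is a positive multiple of $\tan\theta_\pm$.

Associated to \eqref{seta} is the bilinear form
\[
\mathcal H(Z,Z^*)=P\eta\eta^*+Qss^*+b(s\eta^*+\eta s^*).
\]
We have $|Z|^2\theta'=\mathcal H(Z,Z)$. If $Z^*$ is a solution for other values of $(c,k)$, with form $\mathcal H^*$, then
\begin{equation}\label{green}
(s\eta^*-\eta s^*)'=(\mathcal H-\mathcal H^*)(Z,Z^*).
\end{equation}

\begin{lemma}\label{Lmono}
The following statements hold for each cavity.
\begin{enumerate}
\item[a)] The poles of $m_\pm$ are real, and $\Im m_\pm$ has the sign of $\Im c$.
\item[b)] For $x\in J$ and $0<|t|\le\delta$, we have $N_\pm(x+it)\lesssim\min\{N_\pm(x),|t|^{-1}\}$.
\item[c)] On $J$ we have $N_\pm\simeq\partial_c\theta_\pm\lesssim\mp k^3\partial_k\theta_\pm$.
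\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=x+it$. Taking $Z^*=\bar Z$ in \eqref{green} gives
\[
(\Im s\bar\eta)'=-2t\Re W\Big(\frac{k^2}{\rho}|\eta|^2+\frac{\rho|s|^2}{|W|^4}\Big)+\frac{2tf}{|W|^2}\Re(s\bar\eta).
\]
The last term is $O(|t|k^{-1}|Z|_k^2)$, and $\pm\Re W\simeq1$ on $\mathcal C_\pm$. We normalize $|Z(y_\pm)|=1$ and integrate from the outer end. This yields
\begin{equation}\label{herg}
t^{-1}\Im(s\bar\eta)(y_\pm)\simeq N_\pm(c).
\end{equation}
Part a) follows, and so does the bound $N_\pm(c)\lesssim|t|^{-1}$.

Now let $Z^*$ be the normalized real solution at $x$. At $y_\pm$ we have $|\Im(s\bar\eta)|\le|s\eta^*-\eta s^*|$. Indeed, both sides are invariant under real rotations, and the inequality is clear when $Z^*=(1,0)$. Also $|(\mathcal H-\mathcal H^*)(Z,Z^*)|\lesssim|t||Z|_k|Z^*|_k$. By \eqref{green} and \eqref{herg},
\[
|t|N_\pm(c)\lesssim|t|N_\pm(c)^{1/2}N_\pm(x)^{1/2},
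\]
which proves b).

For c), we differentiate \eqref{green} in a parameter. With the same normalization, this gives $\partial\theta_\pm=\mp\int_{\mathcal C_\pm}\partial\mathcal H(Z,Z)$, where
\begin{equation}\label{dH}
\partial_c\mathcal H(Z,Z)=-2W\Big(\frac{k^2}\rho\eta^2+\frac{\rho s^2}{W^4}\Big)+\frac{2f}{W^2}s\eta,\qquad
\partial_k\mathcal H(Z,Z)=\frac{2kW^2}{\rho}\eta^2 .
\end{equation}
Hence $\partial_c\theta_\pm\simeq N_\pm$ and $\mp\partial_k\theta_\pm\simeq kX$, where $X=\int\eta^2/\rho$. It remains to show that $\int\rho s^2\lesssim k^4X$.

Near $y_\pm$ we have $Q\simeq-1$. Testing the second equation of \eqref{seta} there against a fixed nonnegative bump function, we find a point $y_1$ with $s(y_1)^2\lesssim X$. The first equation then gives
\[
s(y)^2\lesssim X+k^4X\Big|\int_y^{y_1}\rho^{-1}\Big| .
\]
Since $\rho(y)\int_y^{y_1}\rho^{-1}$ is bounded, the claim follows.
\end{proof}

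Thus both angles increase with $c$, while they move in opposite directions as $k$ grows. To count the poles we use
\[
\mu=\Big(\frac{W^2}{a^2}-1\Big)_+^{1/2},\qquad S_\pm(c)=\int_{\mathcal C_\pm}\mu\,dy .
\]

\begin{lemma}\label{Lcount}
\begin{enumerate}
\item[a)] For $c\in J$ we have $\mp\theta_\pm(c,k)/k\to S_\pm(c)$ as $k\to\infty$. In particular $|\theta_\pm|\lesssim k$ on $J$.
\item[b)] Let $I\subset\mathcal C_\pm$ be a compact interval on which $|W|>a>0$ for all $c\in J$. Then every subinterval of $J$ of length $C_0/k$ contains a pole of $m_\pm$. The constant $C_0$ depends only on the steady flow, on $I$, and on upper and lower bounds for $\mu$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_\epsilon=\max(\mu,\epsilon)$ and $L=kW^2/(\rho\mu_\epsilon)$. Define a modified angle by $\tan\vartheta=L\tan\theta$ and $|\vartheta-\theta|<\pi/2$. Then
\[
\vartheta'=\frac PL\sin^2\vartheta+LQ\cos^2\vartheta+\Big(\frac{L'}L-2b\Big)\sin\vartheta\cos\vartheta .
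\]
Here $P/L=k\mu_\epsilon+O(\mu_\epsilon/k)$ and $LQ=k(W^2/a^2-1)/\mu_\epsilon$, while $L'/L=O_\epsilon(a^{-2})$. Therefore
\begin{equation}\label{vt}
\vartheta'\le k\mu_\epsilon+O_\epsilon(a^{-2}),\qquad\text{with equality where }\mu\ge\epsilon .
\end{equation}
By Lemma \ref{Lvolt}, $|s'(y)|\lesssim k^2\sup_{[0,y]}|s|$ near $y=0$, and similarly at any vacuum endpoint. So $s>0$ and $|\theta|<\pi/2$ within distance $C^{-1}k^{-2}$ of such an endpoint. Integrating \eqref{vt} over the rest of the cavity gives
\[
\mp\theta_\pm\le k\int\mu_\epsilon+O_\epsilon(\log k).
\]

For the lower bound, note that $\theta'=P>0$ whenever $\cos\theta=0$. So $\theta$ drops by at most $\pi$ on any interval. Choose finitely many compact intervals on which $\mu>0$ and $a>0$, and which carry almost all of $S_\pm$. On each of them $\theta$ increases by $k\int\mu+O(1)$. This proves the limit in a). The uniform bound follows from monotonicity in $c$.

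For b), let $c_1<c_2$ and $\Delta(y)=\theta(y;c_2)-\theta(y;c_1)$. We follow $\Delta$ from the outer end of the cavity towards $y_\pm$. The form $\mp\partial_c\mathcal H$ is positive definite by \eqref{dH}. So $\Delta$ is nonnegative, and it can cross multiples of $\pi$ only upward. On $I$ we have $\mp\partial_c\mu\gtrsim1$, so $\Delta$ gains at least $k(c_2-c_1)/C-C$ across $I$. Afterwards it loses at most $\pi$. Thus $\theta_\pm(c_2)-\theta_\pm(c_1)>\pi$ when $c_2-c_1\ge C_0/k$.
\end{proof}

For small $\delta$, every active cavity contains an interval $I$ as in b).

We call $x\in J$ \emph{nonresonant} if $\partial_c\theta_\pm(x,k)\le k^8$ for both cavities. The total variation of $\theta_\pm$ on $J$ is $O(k)$. Hence every open subinterval of $J$ of length $k^{-6}$ contains a nonresonant point.

\begin{lemma}\label{Lplateau}
If $\Re c$ is nonresonant, or if $|\Im c|=\delta$, then $m_\pm(c)\in D_\pm$.
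\end{lemma}

\begin{proof}
By conjugation we may assume $\Im c\ge0$. Lemma \ref{Lmono} gives $N_\pm(c)\lesssim k^8$. For small fixed $\ell$, the interval $[y_--2\ell,y_-]$ is a barrier without critical layers. If $m_-\notin D_-$, the second bound in \eqref{growth} gives $N_-\gtrsim e^{2\gamma k\ell}$, a contradiction. For $m_+$ we apply Lemma \ref{Lbar} c) on $[y_+,y_++2\ell]$.
\end{proof}

We call a pole of $m_\pm$ \emph{isolated} if its distance to every pole of $m_\mp$ in $J$ is at least $k^{-6}$. If there is only one cavity, all poles are isolated.

\begin{lemma}\label{Lsep}
There are arbitrarily large real $k$ for which all poles in $J$ are isolated.
\end{lemma}

\begin{proof}
The poles are the solutions of $\theta_\pm(c,k)=(n+\frac12)\pi$ with $n\in\mathbb Z$. By Lemma \ref{Lmono} c), each $n$ gives a curve $c=c_n^\pm(k)$. It is defined on an interval, and $\pm\,dc_n^\pm/dk\gtrsim k^{-3}$.

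For $k\in[K,K+1]$ there are $O(K)$ curves of each kind. For each pair of curves of opposite kinds, the set where $|c_n^+-c_{n'}^-|<K^{-6}$ has measure $O(K^{-3})$. The union of these sets has measure $O(K^{-1})$, so it does not cover $[K,K+1]$.
\end{proof}

\section{The proof of the spectral results}\label{Sproof}
In this section we produce unstable eigenvalues from the poles of $m_\pm$, and then we choose suitable levels $c_0$.

\subsection{Amplification by a critical layer}

\begin{proposition}\label{Pamp}
Assume \textup{(G)}, and let $|p-c_0|\le\delta/2$. Suppose that one of the following holds.
\begin{enumerate}
\item[a)] The barrier contains a zero of $U-c_0$, we have $q'<0$ at the first such zero, and $p$ is an isolated pole of $m_-$.
\item[b)] The barrier contains exactly one zero of $U-c_0$, we have $q'>0$ there, $y_+<H$, and $p$ is an isolated pole of $m_+$.
\end{enumerate}
If $k$ is large, there is an unstable eigenvalue $c$ with $|\Re c-p|<k^{-6}$.
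\end{proposition}

\begin{proof}
Choose nonresonant points $x_1\in(p-k^{-6},p)$ and $x_2\in(p,p+k^{-6})$, and let
\[
\mathcal R=\{c:x_1\le\Re c\le x_2,\ |\Im c|\le\delta\}.
\]
By Lemma \ref{Lplateau}, $m_\pm\in D_\pm$ on $\partial\mathcal R$.

Consider case a). If $y_+<H$, then $m_+$ has no pole in $\mathcal R$. By the maximum principle, $m_+\in D_+$ throughout $\mathcal R$. If $y_+=H$, the ratio of $Z_+$ at $y_+$ is $0$. In both cases this ratio lies outside $D_-$.

For $c\in\mathcal R\cap\mathcal Q$ we continue $Z_+$ through the barrier, and we let $M(c)$ be its ratio at $y_-$. By Lemma \ref{Lbar}, $M$ is continuous and takes values in $D_+$.

Let $c$ be real. By \eqref{growth}, $\psi$ is nonzero at the first critical layer, and exponentially smaller at all the others. So the sum in \eqref{flux} is negative. Since $Z_+(y_+)$ is real, we get
\[
\Im M(c)>0\qquad\text{for }c\in[x_1,x_2].
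\]
We extend $M$ continuously to the lower half of $\mathcal R$ by $M(c)=M(\Re c)$.

Let $\Pi$ be the monic polynomial whose zeros are the poles of $m_-$ in $\mathcal R$, with their multiplicities. The function $G=\Pi\cdot(m_--M)$ is continuous on $\mathcal R$, and it is nonzero at these poles. On $\partial\mathcal R$ we have $\Re(m_--M)<0$. So the winding number of $G$ along $\partial\mathcal R$ is $\deg\Pi\ge1$, and $G$ has a zero $c$ in $\mathcal R$.

At this point $m_-(c)=M(c)$. This is impossible if $\Im c\le0$, because then $\Im m_-\le0<\Im M$. So $\Im c>0$, and the solutions $Z_-$ and $Z_+$ are proportional.

In case b), the maximum principle gives $m_-\in D_-$ in $\mathcal R$. We continue $Z_-$ to $y_+$, and let $M$ be its ratio there. By Lemma \ref{Lbar} c) and \eqref{flux}, we have $M\in D_-$, and $\Im M>0$ for real $c$. The same argument applies to $m_+-M$.
\end{proof}

\subsection{Constant specific vorticity}
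When $q'=0$ the critical layer produces no flux. The instability then comes from a collision between modes of the two cavities.

\begin{proposition}\label{Pflat}
Assume \textup{(G)} with $y_+<H$. Suppose that $\mathcal C_+$ is active and that $q'=0$ on $[y_-,y_+]$. Then there are unstable eigenvalues for arbitrarily large real $k$.
\end{proposition}

\begin{proof}
On the barrier, the system \eqref{psiu} is now entire in $c$, traceless, and real for real $c$. So the Wronskian $\mathcal W(c,k)$ of $Z_-$ and $Z_+$ is holomorphic in $c$ near $J$, and real on $J$. It suffices to find a nonreal zero of $\mathcal W$.

For $c\in J$, the map $Z(y_-)\mapsto Z(y_+)$ belongs to $SL(2,\mathbb R)$. Its action on angles lifts to a continuous family of increasing maps $\tau_{c,k}:\mathbb R\to\mathbb R$ which commute with translation by $\pi$. By Lemma \ref{Lbar} c), negative ratios are sent to negative ratios. We may thus choose the lift so that $\tau_{c,k}$ maps $(-\pi/2,0)$ into itself. Put
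\[
\Theta(c,k)=\tau_{c,k}(\theta_-(c,k))-\theta_+(c,k).
\]
The real zeros of $\mathcal W$ are the points where $\Theta\in\pi\mathbb Z$.

From \eqref{psiu} we have $(u\,\partial_k\psi-\psi\,\partial_ku)'=2k\psi^2/\rho$. At the endpoints, $u\,\partial_k\psi-\psi\,\partial_ku=|Z|^2\partial_k\theta$. Hence $\tau_{c,k}$ increases with $k$. By Lemmas \ref{Lmono} and \ref{Lcount}, $\Theta$ is strictly increasing in $k$, and it tends to $\infty$ uniformly on $J$.

Take a large $k_1$ from Lemma \ref{Lsep}. By Lemma \ref{Lcount} b), the middle half of $J$ contains a pole of $m_+$ to the left of a pole of $m_-$. So we can find a pole $p$ of $m_+$ and a pole $p'>p$ of $m_-$ with no poles between them. Choose nonresonant points
\[
x_1\in(p-k_1^{-6},p),\qquad x_2\in(p,p'),\qquad x_3\in(p',p'+k_1^{-6}).
\]
At these points $m_-<0<m_+$. If $n_\pm$ is the integer nearest to $\theta_\pm/\pi$, it follows that
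\[
\Theta\in(n_--n_+)\pi+(-\pi,0).
\]
Between $x_1$ and $x_2$ only $m_+$ has poles, so $n_--n_+$ decreases. Between $x_2$ and $x_3$ only $m_-$ has poles, so $n_--n_+$ increases. Hence there is an integer $n$ with
\[
\Theta(x_2,k_1)<n\pi<\min\{\Theta(x_1,k_1),\Theta(x_3,k_1)\}.
\]

It follows that $\min_{[x_1,x_3]}\Theta(\cdot,k_2)=n\pi$ for some $k_2>k_1$, and that the minimum is attained at an interior point $c_2$. The function $\mathcal W(\cdot,k_2)$ vanishes at $c_2$. It does not vanish identically, since $\Theta(\cdot,k_2)$ is not constant. By Hurwitz's theorem, $\mathcal W(\cdot,k)$ has a zero near $c_2$ when $k$ is slightly larger than $k_2$. For such $k$ we have $n\pi<\Theta<(n+1)\pi$ near $c_2$, so this zero is not real.
\end{proof}

\subsection{Shear flows}
The next lemma shows that a failure of (A) is always visible from the surface.

\begin{lemma}\label{Lrecord}
Suppose that \textup{(A)} fails. After possibly replacing $U$ by $-U$, there is a point $y_0\in(0,H)$ such that, with $c_0=U(y_0)$,
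\[
U<c_0\ \text{ on }[0,y_0),\qquad U'(y_0)>0,\qquad q'(y_0)<0 .
\]
We may also arrange that $c_0$ is a regular value of $U$ and that $c_0\ne U(H)$.
\end{lemma}

\begin{proof}
If $U$ is monotone, we may assume that it is nondecreasing. Then any interior point with $q>0>q'$ has the three properties.

If $U$ is not monotone, there is $z$ such that $U([0,z])$ is not contained in the interval with endpoints $0$ and $U(z)$. After a change of sign, the maximum of $U$ on $[0,z]$ is positive and is attained at an interior point $y_1$. Choose a regular value in $(0,U(y_1))$, and let $y_2<y_1$ be the first point at which it is attained. Then $U'(y_2)>0$.

Let $y_3\le y_1$ be the first zero of $U'$ after $y_2$. Every point of $(y_2,y_3)$ has the first two properties. Since $q(y_2)>0=q(y_3)$, one of these points also has the third.

The three properties persist when $y_0$ is increased slightly. So they hold for an interval of levels $c_0$, and Sard's theorem gives the last statement.
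\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Stability was proved in Proposition \ref{Pstable}. For the converse we may change the sign of $U$, since this amounts to changing the sign of $\xi$.

Suppose that (A) fails, and take $y_0$ and $c_0$ from Lemma \ref{Lrecord}. Choose $y_-<y_0$ close to $y_0$. If \eqref{sub} holds, we take $y_+=H$. If $U$ is monotone, we take $y_+>y_0$ close to $y_0$. In both cases (G) holds. By Lemmas \ref{Lcount} and \ref{Lsep}, $m_-$ has an isolated pole near $c_0$ for arbitrarily large $k$. Proposition \ref{Pamp} a) then gives a growing mode.

Suppose that (A) holds and (B) fails. We may assume that $q$ is nonnegative and nondecreasing. Then $U'>0$ wherever $U>0$, and $c_1=\max(U-a)$ is positive. Each $c_0\in(0,c_1)$ is attained at exactly one point $y_0\in(0,H)$. With $y_\pm$ close to $y_0$, assumption (G) holds and $\mathcal C_+$ is active.

If $q'(y_0)>0$ for one of these levels, we apply Lemmas \ref{Lcount} and \ref{Lsep} and Proposition \ref{Pamp} b). Otherwise $q'=0$ on the open interval $U^{-1}((0,c_1))$, and Proposition \ref{Pflat} applies.
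\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Sufficiency is Proposition \ref{Pstable}. If (A) holds and (B) fails, then $U$ is monotone. We take $e=(1,0,\dots,0)$ and apply Theorem \ref{T2}.

Suppose that (A) fails. For $y<z$ we have $|U(y)-U(z)|\lesssim z\lesssim a(z)$. So for small $e_1>0$ the profile $e_1U$ satisfies \eqref{sub}, and it still violates (A). Since $d\ge3$, there is a unit vector $e\in\mathbb R^{d-1}$ with this first component. Theorem \ref{T2}, applied to $e_1U$, gives growing modes with $\xi$ parallel to $e$.
\end{proof}

\subsection{Rings}
Here $k$ must be an integer, so Lemma \ref{Lsep} is not available. We place the critical layer near the outer edge instead, where the adjacent cavity has few modes.

\begin{proof}[Proof of Theorem \ref{Tring}]
We have $U'>0$ on $[0,H]$, and $U'-f=-R^{-1}\partial_R(R^2\Omega)$ is negative at $y=0$. Since $\rho'/\rho\to\infty$ as $y\downarrow0$, it follows that $q'>0$ for small $y>0$. Thus every small $c_0>0$ has exactly one critical layer, and $q'>0$ there. Assumption (G) holds with $y_\pm$ close to this layer.

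As $a(H)=0<U(H)$, there is a fixed interval $I$ near $H$ on which $U-c>2a>0$ for all small $c$. So Lemma \ref{Lcount} b) holds for $m_+$, with a constant $C_0$ which does not depend on $c_0$.

The quantity $S_-(c)=\int_{\{U<c\}}\mu\,dy$ does not depend on the choice of barrier, and it is nondecreasing in $c$. Its integrand is at most $c/a$, and it vanishes where $a\ge c$. Since $a^2\simeq y$ near $0$, we get $S_-(c)\lesssim c^2$. Hence $\int_0^\epsilon\partial_cS_-\,dc\lesssim\epsilon^2$. We may therefore fix a small $c_0>0$ at which $S_-$ is differentiable, with derivative less than $1/(10C_0)$.

Let $J_1$ be a sufficiently short interval centered at $c_0$. By Lemma \ref{Lcount} a), for every large $k$ the function $m_-$ has at most $k|J_1|/(10C_0)$ poles in $J_1$. Choose $\lfloor k|J_1|/(3C_0)\rfloor$ disjoint open subintervals of $J_1$ of length $3C_0/k$. At least half of them contain no pole of $m_-$.

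The middle third of each such subinterval contains a pole of $m_+$, and this pole is isolated. Proposition \ref{Pamp} b) gives an unstable eigenvalue whose real part lies in the subinterval. These eigenvalues are distinct, and the theorem follows.
\end{proof}

\section{The proof of the nonlinear instability}
In this section we prove Theorem \ref{Tnl}. Here $\rho$ again denotes the density of the time dependent solution. We write the formulas for a shear flow. For a ring, $\xi\cdot x'$ is replaced by $k\varphi$ and vectors are written in polar components.

\subsection{An approximate solution}
Solutions of \eqref{lin} satisfy
\[
\frac12\frac d{dt}\int\rho_0\Big(\frac{|s|^2}{\kappa r_0}+|w|^2\Big)=-\Re\int\rho_0\,\bar w\cdot(w\cdot\nabla)v_0 .
\]
So the supremum $\Lambda$ of $\Re\lambda$ over all growing modes is finite. We fix a growing mode $e^{\lambda t+i\xi\cdot x'}Y_{10}(y)$ with $2\Re\lambda>\Lambda$, and horizontal periods compatible with $\xi$.

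The normal velocity of this mode is not identically zero. Otherwise, as at the end of the proof of Proposition \ref{Pstable}, the whole mode would vanish. After multiplying by a constant, we may assume that the real part of the normal velocity is not identically zero at $t=0$.

Suppose that $\Re\lambda_1>\Lambda$. We claim that \eqref{lin}, with a source $e^{\lambda_1t+i\xi_1\cdot x'}F(y)$ and $F$ smooth, has a unique smooth solution of the same form. Indeed, eliminating the tangential velocity gives a system of the form \eqref{volt} for $s$ and the normal velocity. Its solutions on $(0,H)$ form a complex affine plane. By Lemma \ref{Lvolt}, those which are admissible at a given end form a line in this plane. The two lines are not parallel, because $(\lambda_1,\xi_1)$ carries no growing mode. So they meet at exactly one point.

Fix $N\ge3$, to be chosen below, and set
\[
(\tilde r,\tilde v)=(r_0,v_0)+\sum_{1\le j+l\le N}e^{(j\lambda+l\bar\lambda)t+i(j-l)\xi\cdot x'}Y_{jl}(y),\qquad Y_{01}=\overline{Y_{10}} .
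\]
The equations \eqref{Euler} are quadratic, and $\Re(j\lambda+l\bar\lambda)>\Lambda$ when $j+l\ge2$. By the claim, we can determine the $Y_{jl}$ inductively so that all terms of order $j+l\le N$ in \eqref{Euler} cancel on the steady region $\overline{\mathcal D}$. By uniqueness $Y_{lj}=\overline{Y_{jl}}$, so $(\tilde r,\tilde v)$ is real. Also $\tilde v_d=0$ on the wall.

We extend $r_0$, $v_0$ and the $Y_{jl}$ smoothly across the vacuum boundary, to a neighborhood $\mathcal O$ of $\overline{\mathcal D}$. We take $\mathcal O$ so small that $r_0\simeq-\operatorname{dist}(x,\mathcal D)$ outside $\mathcal D$. Let $h(t)=e^{t\Re\lambda}$ and $\tilde r_-=\max(-\tilde r,0)$. Define the residuals
\[
F_0=(\partial_t+\tilde v\cdot\nabla)\tilde r+\kappa\tilde r\,\nabla\cdot\tilde v,\qquad
F=(\partial_t+\tilde v\cdot\nabla)\tilde v+\nabla\tilde r-\nabla\Phi .
\]
Their terms of order at most $N$ vanish on $\overline{\mathcal D}$, so they are $O(\operatorname{dist}(x,\mathcal D)^N)$. Moreover $\operatorname{dist}(x,\mathcal D)\lesssim\tilde r_-+h$. Hence $|F_0|+|F|\lesssim h^N+\tilde r_-^N$. After shrinking $\mathcal O$, we have for all small $h$
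\begin{equation}\label{res}
|F_0|+|F|\le Ch^N+\tilde r_-,\qquad\tilde r_-\le1,\qquad|\nabla\tilde v|\le\|\nabla v_0\|_{L^\infty(\mathcal D)}+1 .
\end{equation}

\subsection{The relative energy}
Let $(r,v)$ be a classical solution which stays in $\mathcal O$. We extend $r$ and $\rho$ by zero outside the gas. Write $p(r)=\frac{\kappa}{\kappa+1}r_+^{1+1/\kappa}$ and $\tilde\rho=\tilde r_+^{1/\kappa}$, and set
\[
\mathcal E=\int_{\mathcal O}\Big(\frac12\rho|V|^2+B\Big)dx,\qquad V=v-\tilde v,\qquad B=p(\tilde r)-p(r)-\rho(\tilde r-r).
\]
The function $p$ is convex and $p'(r)=\rho$, so $B\ge0$. Where $\tilde r<0$ we have $B=\rho r/(\kappa+1)+\rho\tilde r_-$. Thus $B\ge\rho\tilde r_-$ everywhere. The equations give
\begin{align*}
\frac d{dt}\int\frac12\rho|V|^2&=\int\rho V\cdot\big(\nabla(\tilde r-r)-F-(V\cdot\nabla)\tilde v\big),\\
\frac d{dt}\int(\rho r-p(r))&=\int\rho v\cdot\nabla r,\\
\frac d{dt}\int\rho\tilde r&=\int\rho\,(F_0-\kappa\tilde r\,\nabla\cdot\tilde v+V\cdot\nabla\tilde r),\\
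\frac d{dt}\int p(\tilde r)&=\int\big(\tilde\rho F_0-\kappa p(\tilde r)\nabla\cdot\tilde v\big).
\end{align*}
We also have $\int\rho\tilde v\cdot\nabla r=-\int p(r)\nabla\cdot\tilde v$ and $p(r)=\kappa(\rho r-p(r))$. Combining these identities, we obtain
\[
\frac{d\mathcal E}{dt}=-\int\rho V\cdot(V\cdot\nabla)\tilde v-\kappa\int B\,\nabla\cdot\tilde v-\int\rho V\cdot F+\int(\tilde\rho-\rho)F_0 .
\]
Now \eqref{res}, the bound $B\ge\rho\tilde r_-$ and the conservation of mass give
\[
\frac{d\mathcal E}{dt}\le C_1\mathcal E+Ch^N .
\]
The constant $C_1$ depends only on $d$, $\kappa$ and $\|\nabla v_0\|_{L^\infty(\mathcal D)}$. In particular it does not depend on $N$. We choose $N$ so that $N\Re\lambda>C_1$.

Given $\varepsilon$, define $t_0$ by $h(t_0)=\varepsilon$. We take $(\tilde r,\tilde v)(t_0)$ as initial data, possibly changed by at most $\varepsilon^N$. Then $\mathcal E(t_0)\lesssim\varepsilon^N$. By Gr\"onwall's inequality, $\mathcal E(t)\lesssim h(t)^N$ as long as $h$ is small and the solution stays in $\mathcal O$. The constant does not depend on $\varepsilon$.

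Finally, let $t_1$ be a very negative time with $e^{it_1\Im\lambda}=1$. There is a fixed compact set $K\subset\mathcal D$ of positive measure on which $|\tilde v(t_1)\cdot n|\gtrsim h(t_1)$. At points of $K$ where $\rho<\tilde\rho/2$ we have $B\gtrsim1$, so these points form a set of measure $O(h(t_1)^N)$. Therefore
\[
\|\rho^{1/2}\,v\cdot n\|_{L^2}(t_1)\ge C^{-1}h(t_1)-Ch(t_1)^{N/2}.
\]
Since $N\ge3$, we may fix $t_1$, independently of $\varepsilon$, so that the right side is positive. We let $\sigma$ be its square, and we put $T_\varepsilon=t_1-t_0=O(|\log\varepsilon|)$. A translation in time completes the proof of Theorem \ref{Tnl}. \qed

\end{document}
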